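\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{main}{Main Theorem}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Kulikov Fibers, Mock Jacobi Forms and the Harvey-Moore Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminary}

In this paper we count rational curves in the fibers of a $K3$ fibered threefold whose singular fibers may have normal crossings. Harvey and Moore [HM] predicted from string duality that such counts depend on a class only through its self-intersection number, and that they are the coefficients of a modular form. Liu [Liu] traced the modularity to the intersection numbers of the base curve with the special divisors in the moduli space of $K3$ surfaces. He assumed irreducible singular fibers with finite monodromy, and raised the problem of normal crossing fibers. At such a fiber the base curve runs into a cusp, and two questions arise.

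\medskip
\noindent (i). What does the singular fiber itself contribute?

\medskip
\noindent (ii). The intersection numbers are now only mock modular. What is left of the modularity of the curve counts?

\medskip
We find that a type $II$ fiber contributes nothing, and that a type $III$ fiber with primitive monodromy contributes an explicit mock Jacobi form. Its modular anomaly cancels the mock part of the intersection numbers exactly, so the curve counts are quasi-modular.

\begin{defin}
A Kulikov fibration is a morphism $\pi:X\to C$ from a smooth complex projective threefold to a smooth curve, with $K_X$ pulled back from $C$, whose general fiber is a $K3$ surface, and whose singular fibers either have only rational double points or are reduced with normal crossings.
\end{defin}

A normal crossing fiber $S$ is of type $II$ if it has no triple points. Otherwise it has an even number $2N$ of them and is of type $III$. A type $III$ fiber is {\it primitive} if the logarithm of its monodromy is not divisible by an integer $k>1$. Since $k^2$ would divide $N$, this is automatic for square-free $N$.

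Let ${\bf L}$ be the $K3$ lattice and ${\bf M}\subset{\bf L}$ the Picard lattice of the generic fiber, of rank $\rho$. Call a fiberwise curve class {\it neutral} if it has degree zero on every component of every fiber. Classes of curves in smooth fibers are neutral. A neutral class defines an element $\beta\in{\bf M}^\vee$, and so has a self-intersection number. For $\beta\in{\bf M}^\vee$ of positive degree on a fixed polarization, let $n_\beta$ be the sum of the genus zero Gopakumar-Vafa invariants of the neutral classes which define $\beta$. Thus the corresponding Gromov-Witten invariant is $\sum_{a|\beta}a^{-3}n_{\beta/a}$.

The answer involves three kinds of series. The first is the Noether-Lefschetz series
$$\Phi^{NL}=-(\deg\pi_*\omega_{X/C})\,{\bf e}_0+\sum_{\mu\in{\bf M}^\vee/{\bf M}}\ \sum_{m>0}\bigl(C\cdot\overline{Z}(m,\mu)\bigr)q^m{\bf e}_\mu .$$
Here $Z(m,\mu)$ is the sum of the hyperplanes $v^\perp$ over $v\in{\bf M}^\perp\otimes\Q$ with $v^2=-2m$ and $\mu+v\subset{\bf L}$. Its closure is taken in a toroidal compactification whose fan contains the monodromy rays of $X$.

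Second, a normal crossing fiber $S$ has a hyperbolic lattice $\Lambda\supset{\bf M}$ (section \ref{periods}). In the primitive type $III$ case $\Lambda^\vee/\Lambda=\Z/2N$. For $r\in\Lambda^\vee/\Lambda$ define the theta series
$$\Theta_{S,r}=\sum_{\beta\in{\bf M}^\vee/{\bf M}}\ \ \sum_{\tilde\beta\in r+\Lambda,\ \tilde\beta|_{\bf M}=\beta}q^{-(\tilde\beta-\beta)^2/2}\,{\bf e}_\beta .$$

Third, put $\zeta=y-2+y^{-1}$, $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$, and
$$A=\zeta\prod_{n\geq1}\frac{(1-q^ny)^2(1-q^ny^{-1})^2}{(1-q^n)^4},\qquad
P_N=\sum_{b\in\Z}q^{Nb^2}y^{2Nb}\frac{q^by}{(1-q^by)^2}.$$
The poles cancel in
$$f_N=A^NP_0^{N+1}-P_N=q\bigl((N+1)(y+y^{-1})-2N\bigr)+O(q^2).$$
This function obeys the elliptic transformation law of index $N$, so
$$f_N=\sum_{r\in\Z/2N}f_{N,r}(q)\sum_{l\equiv r}q^{l^2/4N}y^l .$$

\begin{main}\label{main}
Let $\pi:X\to C$ be a Kulikov fibration.

\medskip
\noindent (i). The number $n_\beta$ depends only on $\beta^2$ and on the class of $\beta$ in ${\bf M}^\vee/{\bf M}$.

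\medskip
Suppose in addition that the type $III$ fibers are primitive.

\medskip
\noindent (ii). The number $n_\beta$ is the coefficient of $q^{\beta^2/2}{\bf e}_\beta$ in $\Phi/\Delta$, where
$$\Phi=\Phi^{NL}+\sum_{S\ {\rm of\ type}\ III}\ \ \sum_{r\in\Z/2N_S}f_{N_S,r}\,\Theta_{S,r}.$$

\noindent (iii). The series $\Phi$ is quasi-modular of weight $11-\rho/2$. That is, it is a finite sum $\sum_jE_2^j\Phi_j$, where $\Phi_j$ is a weakly holomorphic modular form of weight $11-\rho/2-2j$ for the Weil representation of ${\bf M}$. Apart from its constant term $-(\deg\pi_*\omega_{X/C}){\bf e}_0$, the series $\Phi$ contains only positive powers of $q$.
\end{main}

In particular the Harvey-Moore conjecture extends to these fibers, with quasi-modular forms in place of modular forms.

\begin{cor}
Let $X\to{\bf P}^1$ be a Calabi-Yau Kulikov fibration with primitive type $III$ fibers and unimodular ${\bf M}$. Then $n_\beta=n_g$ depends only on $\beta^2=2g-2$, and $\sum_g n_gq^g=\frac{q}{\Delta}\Phi$, where $\Phi\in\Q[E_2,E_4,E_6,\Delta^{-1}]$ has weight $11-\rho/2$ and constant term $-2$.
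\end{cor}

\begin{rem}
The type $III$ term is genuinely mock modular. If $H(n)$ denotes the Hurwitz class number and $\varphi_{0,1}$ the standard weak Jacobi form, an identity of [DMZ] gives
$$f_1=-2\sum_{d,r}H(4d-r^2)q^dy^r+\frac{(E_4+E_2^2)A}{144}-\frac{E_2\,\varphi_{0,1}}{72}.$$
So class numbers enter the count of rational curves on a fiber with two triple points. For general $N$, the coefficient $-2N$ of $qy^0$ in $f_N$ equals $24-\chi_{top}(S)$.
\end{rem}

\begin{rem}
For an imprimitive type $III$ fiber we show that the contribution depends only on the monodromy, but we do not evaluate it. So (ii) and (iii) remain open in that case. We also do not treat higher genus or non-neutral classes.
\end{rem}

\subsection{The Layout of the Paper}

In section \ref{local} we attach local invariants to a Kulikov surface and prove a Gromov-Witten/Noether-Lefschetz correspondence with these as boundary terms. In section \ref{twist} we use a spherical twist to show that the local invariants depend only on the square and the discriminant class. In section \ref{model} we compute them on an elliptic model. A degeneration expresses the answer for all $N$ through two unknown series, and the symmetry of section \ref{twist}, with one conifold transition, determines both. Section \ref{final} contains the proof of the main theorem.

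\subsection{A Short Survey of Earlier Work}

For smooth and nodal fibers the correspondence is due to Maulik and Pandharipande [MP]. Combined with the Yau-Zaslow formula in all classes [KMPS] and the modularity theorems of Kudla-Millson and Borcherds, it gives the Harvey-Moore prediction for such fibrations. Pandharipande and Thomas [PT] treated all genera.

Reducible fibers were studied in string theory by Braun and Watari [BW], and a quasi-modular example was found by Lee, Lerche and Weigand [LLW]. The closest mathematical result is due to Greer [Gr]. He proved quasi-modularity for smooth Weierstrass models over ruled surfaces, where the reducible fibers are of type $II$, in the classes of degree one over the ruling. We know of no earlier calculation for a general type $III$ fiber. The behavior of $\Phi^{NL}$ at all cusps was determined by Bruinier and Zemel [BZ], by Engel, Greer and Tayou [EGT], and by Garc\'\i a [Ga].

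Section \ref{twist} adapts to reducible surfaces Bridgeland's analysis of the spherical twist [Br1] and Toda's use of it for $K3\times\C$ [To2]. Powers of $AP_0$ occur in Oberdieck's work on Hilbert schemes of $K3$ surfaces [O] and in the M-string calculations of [HIR], which suggested the shape of $f_N$.

\section{The Local Invariants of a Kulikov Surface}\label{local}

\subsection{The Periods of Kulikov Surfaces}\label{periods}

A Kulikov surface $S$ is the singular, reduced, normal crossing central fiber of a degeneration of $K3$ surfaces with smooth $K$-trivial total space. Its normalized components $V_i$ are assumed projective. We recall the following facts from [FS] and [AE, \S\S3--4].

\medskip
\noindent (K1). The logarithm of the monodromy is $x\mapsto(x\cdot\lambda)\delta-(x\cdot\delta)\lambda$, with $\delta\in{\bf L}$ primitive isotropic, $\lambda\in\delta^\perp/\delta$ and $\lambda^2=2N$. Let $k$ be the divisibility of $\lambda$. In type $II$ it is the number of double curves. Let $I$ be $\Z\delta$ in type $III$, and the saturated span of $\delta,\lambda$ in type $II$. A {\it numerically Cartier class} is a collection of classes in the $H^2(V_i,\Z)$ whose degrees on the double curves agree. Modulo the classes of the $\OO(V_i)$, these form the lattice $\Lambda=\{\delta,\lambda\}^\perp/I$. It is $II_{1,17}$ in type $II$ and $II_{1,17}\oplus\langle-2N/k^2\rangle$ in type $III$.

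\medskip
\noindent (K2). Let ${\bf G}$ be $\C^*$ in type $III$ and the elliptic double curve in type $II$. There is a period $\psi\in\Hom(\Lambda,{\bf G})$ whose kernel consists of the Cartier classes. The surface $S$ lies in a topologically trivial algebraic family of Kulikov surfaces, whose irreducible base maps onto $\Hom(\Lambda,{\bf G})$ by an isogeny.

\medskip
\noindent (K3). There is a deformation ${\cal X}\to B$ of $S$, with ${\cal X}$ and $B$ smooth and $\dim B=20$, whose singular fibers lie over a smooth divisor $\partial=\{t=0\}$. The degeneration is induced by an arc transverse to $\partial$. The period map makes $B$ the $k$-fold cyclic cover, branched along the boundary, of a neighborhood of $\psi$ in the toroidal extension of the period domain. In type $III$, a class $\gamma\in I^\perp/I$ has a lift of type $(1,1)$, necessarily unique, exactly where $\Psi(\gamma)=1$. Here
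$$\Psi(\gamma)=t^{\gamma\cdot\lambda}\Psi_0(\gamma),\qquad \Psi_0:B\to\Hom(I^\perp/I,\C^*)\ \hbox{ holomorphic.}$$
In type $II$ the same holds with $\Psi$ holomorphic on $B$ and valued in a varying elliptic curve. Over $\partial$ we have $\Psi|_\Lambda=\psi$.

\medskip
A numerically Cartier class is {\it ample} if it is ample on each $V_i$. We call $S$ {\it positive} if it has such a class. A {\it root} is a vector of square $-2$.

\begin{lemm}\label{ample}
Let $\Omega$ be a cone spanned by finitely many ample classes of $S$. There is a finite set of roots in $\Lambda$ such that $\Omega$ remains ample on every member of the family (K2) whose period is non-trivial on each of them.
\end{lemm}

\noindent Proof: By adjunction, a negative curve on $V_i$ which is not a double curve is either a $-1$ curve or a $-2$ curve disjoint from the double curves. The class of a $-1$ curve is effective on every member, so $\Omega$ is positive on it. By the Hodge index theorem and Nakai's criterion, ampleness can therefore fail only in the presence of a $-2$ curve. Such a curve gives a root $\alpha$ with $\psi(\alpha)=1$. The locus of failure is Zariski closed, so finitely many of these hypersurfaces cover it. $\Box$

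\subsection{The Tools from Curve Counting}\label{tools}

\noindent (T1). [MP], [KMPS]. Suppose that a one parameter family of smooth $K3$ surfaces crosses transversally the locus where a class $\gamma$ of positive degree has type $(1,1)$. The crossing contributes to the genus zero Gopakumar-Vafa invariant the coefficient of $q^{\gamma^2/2}$ in $1/\Delta$.

\medskip
\noindent (T2). [LR]. A flop of smooth threefolds preserves $n_\beta+n_{-\beta}$. In a conifold transition, the Gromov-Witten invariant of a non-zero class on the smoothing is the sum of those of its preimages on the small resolution.

\medskip
\noindent (T3). [Li]. When a threefold degenerates to a chain of smooth threefolds, the virtual class specializes to the refined intersection of the relative virtual classes along the double surfaces. We need only the case of one transverse contact with each double surface.

\medskip
\noindent (T4). [JS], [To3]. On a Calabi-Yau threefold, invariants $J(v)$ are defined by applying a Lie algebra homomorphism to the Hall algebra logarithm of the stack of semistable objects. In the target, the bracket of classes $v_1,v_2$ is a multiple of the Euler pairing $\chi(v_1,v_2)$.

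\medskip
\noindent (T5). Let $J(0,\beta,n)$ count one dimensional sheaves of class $\beta$ with $\chi=n$. Then $n_\beta=J(0,\beta,-1)$ (Katz's formula). Indeed, up to Laurent polynomials, the logarithm of the stable pair series in class $\beta$ equals both
$$\sum_{n>0}(-1)^{n-1}nJ(0,\beta,n)p^n\qquad\hbox{and}\qquad-\sum_{a|\beta}\frac{n_{\beta/a}}{a}\,\frac{(-p)^a}{(1-(-p)^a)^2}.$$
The first is from [Br2], [To1]. The second follows from Pardon's theorem [P] and the Gopakumar-Vafa finiteness theorem [IP], [DIW]. Compare coefficients for large $n\equiv-1$ modulo the degree of $\beta$.

\medskip
Most of these results are stated in the literature for compact threefolds. We apply them to neighborhoods of a compact fiber, and grade by the homology of the neighborhood. Their proofs take place near the curves or sheaves being counted. They need only that the moduli spaces of curves are compact, and in (T4) that the stacks are of finite type. We check these conditions at each use.

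\subsection{The Correspondence with Boundary Terms}

A neutral $1$-cycle on $S$ defines an element $\beta\in\Lambda^\vee$, which determines its rational homology class. A class $\gamma$ on a nearby smooth fiber specializes to $\beta$ if and only if $\gamma\in I^\perp$ and $\gamma$ induces $\beta$ on $\Lambda$.

\begin{lemm}\label{isolated}
Fix $0\neq\beta\in\Lambda^\vee$ and shrink $B$. A class specializing to $\beta$ can be of type $(1,1)$ at a point of $B-\partial$ only if $\beta\in\Lambda$ and $\Psi(\beta)=1$ there.
\end{lemm}

\noindent Proof: In type $II$ this is (K3). In type $III$ the classes in question are $\gamma=\beta+l\lambda/2N$ modulo $\delta$, with $l=\gamma\cdot\lambda\in\Z$. Since $\Psi_0$ is a homomorphism, $\bigl|\log|\Psi_0(\gamma)|\bigr|\leq c(1+|l|)$. So for small $|t|$ we have $\Psi(\gamma)\neq1$ for all $l\neq0$. $\Box$

\medskip
Let $S$ be positive, and suppose first that $\beta$ is not Cartier. By the lemma, stable maps of class $\beta$ to a small smoothing of $S$ all map to $S$. They form a compact space by positivity. Its genus zero virtual degree $N_\beta(S)$ is deformation invariant. So it is independent of the smoothing, and constant on the connected open part of the family (K2) where it is defined. We use this constant to define $N_\beta(S)$ for every positive $S$. Define $n_\beta(S)$ by $N_\beta(S)=\sum_{a|\beta}a^{-3}n_{\beta/a}(S)$.

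\begin{prop}\label{corr}
For a Kulikov fibration,
$$n_\beta=\Bigl[\frac{\Phi^{NL}}{\Delta}\Bigr]_{q^{\beta^2/2}{\bf e}_\beta}+\sum_S\ \sum_{\tilde\beta\in\Lambda^\vee,\ \tilde\beta|_{\bf M}=\beta}n_{\tilde\beta}(S),$$
where $S$ runs over the normal crossing fibers.
\end{prop}

\noindent Proof: Cover $C$ by small discs $U$ whose overlaps contain no singular value. Over $U$ the family is induced by a map $U\to B_U$. Here $B_U$ is the base of (K3), or the Kuranishi space of a $K3$ surface with at most rational double points. At smooth fibers these families are universal. So neighborhoods of the graphs in $U\times B_U$ glue to a $21$ dimensional manifold ${\bf B}\supset C$. It carries a family with smooth total space, restricting to $X$ over $C$.

A K\"ahler form on $X$ extends to a taming form on this total space. Hence the genus zero stable maps in the neutral classes defining $\beta$ form a space proper over ${\bf B}$. Its virtual dimension is $20$, so its virtual class pushes forward to a $\Q$-divisor ${\cal D}_\beta$. By compatibility of virtual classes with base change, the Gromov-Witten invariant of $X$ is $C\cdot{\cal D}_\beta$, and the multiplicities of ${\cal D}_\beta$ can be read off on general transverse arcs.

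Along the divisor $\partial$ of a fiber $S$ the multiplicity is $\sum_{\tilde\beta}N_{\tilde\beta}(S)$, by definition. The discriminant of a rational double point does not occur, since a very general nodal $K3$ surface contains no curves. All other components are Noether-Lefschetz divisors, with multiplicities given by (T1). After removing multiple covers, each class $\gamma=\beta+v\in{\bf L}$ with $v\perp{\bf M}$ contributes its Hodge locus, weighted by the coefficient of $q^{(\beta^2+v^2)/2}$ in $1/\Delta$.

This locus is the zero divisor of the period of $\gamma$, a section of the dual Hodge bundle. For $v=0$ it contains $C$ and has degree $-\deg\pi_*\omega_{X/C}$ on it. For $v\neq0$ its equation restricts to that of the closure of $v^\perp$; at the cusps this follows from lemma \ref{isolated}. Summing over $v$ gives the first term. $\Box$

\begin{prop}\label{flop}
Let $S,S'$ be positive Kulikov surfaces with the same $N$ and $k$, and with the same double curve if $N=0$. There is an isometry of ${\bf L}$ matching their monodromies under which
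$$n_\beta(S)+n_{-\beta}(S)=n_\beta(S')+n_{-\beta}(S').$$
\end{prop}

\noindent Proof: The pair $(\delta,\lambda)$ is determined up to isometry by $N$ and $k$. Composing with $-1$ on $II_{1,17}$ if necessary, we match the positive cones of $\Lambda$. Choose ample cones $\Omega,\Omega'$ as in lemma \ref{ample}, with non-empty interiors. Only finitely many roots $\alpha$ satisfy $\alpha\cdot H\geq0\geq\alpha\cdot H'$ for some non-zero $H\in\Omega$, $H'\in\Omega'$. Choose integral $H,H'$ whose saturated span $M_0\subset\Lambda$ contains none of these roots, none of the roots of lemma \ref{ample}, and no non-zero multiple of $\beta$.

Deform $S$ and $S'$ to have a common period with kernel $M_0$. By (K3) their bases $B$ are identified, compatibly with periods. Take an arc transverse to $\partial$ on which $\Psi|_{M_0}=1$. This gives two projective smoothings with isomorphic variations of Hodge structure. The very general fiber has Picard lattice $M_0$, in which no root separates $H$ from $H'$. So the Torelli theorem identifies the very general fibers. The graphs of these isomorphisms have bounded degree, so they fit into a bimeromorphic map of the two smoothings. This map is a composite of flops [Ko]. On every intermediate model the curves of class $\pm\beta$ lie in the central fiber, by lemma \ref{isolated}. Now apply (T2). $\Box$

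\section{The Spherical Twist and the Self-Intersection Number}\label{twist}

The goal of this section is the following theorem.

\begin{theo}\label{square}
Let $H$ be an ample class on a Kulikov surface $S$. Let $\beta,\beta'\in\Lambda^\vee$ have positive degree on $H$. If $\beta^2=\beta'^2$ and $\beta\equiv\beta'$ modulo $\Lambda$, then $n_\beta(S)=n_{\beta'}(S)$.
\end{theo}

\subsection{The Passage from Curves to Rank One Sheaves}

In this subsection $\pi:X\to U$ is a projective smoothing of $S$ over an affine curve, with $X$ smooth, $K_X$ and $\OO(S)$ trivial, and $H$ very ample. All sheaves and complexes are supported set-theoretically on $S$. Put
$$\rk F=\frac{H^2\cdot ch_1(F)}{H^2\cdot S},\qquad \deg F=H\cdot ch_2(F)\in\tfrac12\Z,\qquad\mu=\frac{\deg}{\rk}.$$
Write $(a,\beta,n)$ for the class with $ch_1=aS$, neutral $ch_2=\beta$, and $\chi=n$. Such a class $v$ lies in the kernel of the Euler pairing. If $v=v_1+v_2$, then $\chi(v_1,v_2)=\chi(v_1,v)=0$. By (T4), {\it the invariant $J(v)$ is unchanged on crossing a wall}. Unless stated otherwise, $J$ refers to Gieseker stability.

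\begin{prop}\label{rankone}
If $\beta\cdot H>0$, then $J(0,\beta,-1)=J(1,\beta,1)$.
\end{prop}

We need a substitute for the Bogomolov inequality. The sheaf $\OO_S$ has $(\rk,\deg,\chi)=(1,0,2)$. It is slope stable, because for a proper union of components $S_1$ we have $\deg\OO_{S_1}=\frac12H\cdot S_1\cdot(S-S_1)>0$.

\begin{lemm}\label{bog}
For each $d$ there is a constant $c$ such that every slope stable two dimensional sheaf $F$ with $|\deg F|\leq d$ satisfies $\chi(F)\leq\rk F+c$. If $\deg F=0$ and $F\not\cong\OO_S$, then $\chi(F)<2\rk F$.
\end{lemm}

\noindent Proof: A stable sheaf is an $\OO_S$-module, and $H^2(F)$ is dual to $\Hom(F,\OO_S)$. If $\deg F=0$, then either $F\subset\OO_S$ with finite colength, or $H^0(F)=H^2(F)=0$. This settles degree zero. Dualizing does not decrease $\chi$, so we may assume $\deg F>0$. Then $\chi(F)\leq h^0(F)$.

If $\mu(F)\geq\mu(\OO_S(H))$, the rank is bounded, and the Le Potier-Simpson estimate bounds $h^0(F)$. Otherwise $H^0(F(-H))=0$. Let $G$ be the restriction to a general curve $\Gamma\in|H|$ of the subsheaf generated by sections. Then $h^0(F)\leq h^0(G)$. The degree $\chi(G)-\rk(G)\chi(\OO_\Gamma)$ is at most $d$, by stability. Adding sections one at a time filters $G$ by sheaves $\OO_W$ with $W\subset\Gamma$. At most $\rk F$ of them have $W=\Gamma$, and these have $h^0=1$ and degree $0$. Any other non-zero one has degree $\deg\OO_{S_1}+\ell\geq\frac12$, where $S_1\cap\Gamma$ is the one dimensional part of $W$ and $\ell$ is the length of its torsion. So its $h^0$ is at most a constant times its degree. Adding up gives the bound. $\Box$

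\medskip
\noindent Proof of proposition \ref{rankone}: Let ${\cal A}$ be the tilt of the category of sheaves at slope zero, as in [Br1]. For $F\in{\cal A}$, the sheaf ${\cal H}^{-1}(F)$ is pure two dimensional with slopes $\leq0$, and ${\cal H}^0(F)$ modulo torsion has slopes $>0$. For $s\geq2$ consider the slope function
$$\nu_s=(\chi-s\rk)/\deg ,$$
with $\nu_s=+\infty$ in degree zero. As in the case of a smooth surface, ${\cal A}$ is noetherian and Harder-Narasimhan filtrations exist. The objects of degree zero are extensions of points and of shifted stable sheaves of slope zero. By lemma \ref{bog}, $\chi-2\rk\geq0$ on them, with equality exactly on the extension closure ${\cal S}$ of $\OO_S[1]$.

\medskip
\noindent Step 1: {\it Boundedness.} Let $F$ be $\nu_s$-semistable of slope $\nu$, with $s$, $\nu$ and $\deg F>0$ bounded. Put $\theta=\chi-s\rk-\nu\deg$ and $G={\cal H}^{-1}(F)$. Let $F_0$ be the torsion of ${\cal H}^0(F)$, with quotient $G'$. Semistability gives $\theta(G)\geq0$ and $\theta(G')\geq0$, and shows that all slopes of $G$ are negative. So $G$ and $G'$ have a bounded number of stable factors. By lemma \ref{bog} each factor has $\theta\leq c-\rk$. Hence the ranks and Euler characteristics of the factors are bounded, and $G,G'$ lie in bounded families. Then $\theta(F_0)$ is bounded, and every quotient of $F_0$ has $\theta\geq-\theta(G')$. So $F_0$, and with it $F$, lies in a bounded family.

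It follows in the usual way that the moduli stacks are of finite type and that walls are locally finite in $s\in[2,\infty)$. So the invariants $J_s(v)$ of our two classes are independent of $s$.

\medskip
\noindent Step 2: {\it For $s\gg0$, $\nu_s$-semistability in these classes is Gieseker semistability.} The constants $c$ below are independent of $s$. Since $\rk v\geq0$, the slope $\nu$ is bounded above. So $\theta(G)\geq0$ gives $(s-1)\rk G\leq c$, and semistable objects are sheaves. A subobject $F'$ of a sheaf $F$ is a sheaf whose kernel to $F$ has slopes $\leq0$.

Let $\rk v=0$. Subsheaves are subobjects, so $\nu_s$-semistable implies Gieseker semistable. Conversely, a subobject $F'$ of a Gieseker semistable $F$ has $\chi(F')\leq\rk F'+c$, because its torsion injects into $F$. So it cannot destabilize if $\rk F'>0$.

Let $\rk v=1$. If $F'$ is the torsion of $F$ or a proper step of its slope filtration, lemma \ref{bog} applied to $F/F'$ bounds $\chi(F')$ from below. So $F'$ destabilizes for large $s$, and we need only consider slope semistable $F$. Its subobjects have $\mu(F')\leq\mu(F)$ and $\chi(F')\leq\rk F'+c$. Those of smaller slope do not destabilize. Those of equal slope are subsheaves, and for them the condition is Gieseker's.

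\medskip
\noindent Step 3: {\it The twist.} Since $R\pi_*\OO_X=\OO\oplus\OO[-2]$, the functor
$$TF={\rm Cone}(\pi^*R\pi_*F\to F)$$
is an equivalence, the fiberwise spherical twist. It satisfies $R\pi_*TF\cong R\pi_*F[-1]$, and it sends $v=(0,\beta,-1)$ to $(1,\beta,1)$.

Take $s=2$ and $\nu=\nu_2(v)$. Let ${\cal P}\subset{\cal A}$ be the abelian category of objects with $\theta=0$ all of whose subobjects have $\theta\leq0$. It contains ${\cal S}$. The hypercohomology $H^i(F)$ of $F\in{\cal A}$ lies in degrees $-1,0,1$, and $\pi^*H^i(F)[1]\in{\cal S}$. Put
\begin{align*}
{\cal P}^+&=\{F\in{\cal P}:\Hom({\cal S},F)=0\}=\{F\in{\cal P}:H^{-1}(F)=0\},\\
{\cal P}^-&=\{F\in{\cal P}:\Hom(F,{\cal S})=0\}=\{F\in{\cal P}:H^{1}(F)=0\},
\end{align*}
where the last equality is Serre duality. The objects of ${\cal P}^+$ are the $\nu_2$-semistable ones of slope $\nu$.

For $F\in{\cal P}^-$, the kernel of $\pi^*H^{-1}(F)[1]\to F$ lies in ${\cal S}$ and has $H^{-1}=0$, so it vanishes. Hence $TF\in{\cal A}$, with an exact sequence
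$$0\to\pi^*H^{-1}(F)[1]\to F\to TF\to\pi^*H^0(F)[1]\to0 .$$
So $TF\in{\cal P}$, and $H^{-1}(TF)=H^{-2}(F)=0$. Dually, for $F\in{\cal P}^+$ the cokernel of $F\to\pi^*H^1(F)[1]$ lies in ${\cal S}$ and has $H^1=0$. This gives
$$0\to\pi^*H^0(F)[1]\to T^{-1}F\to F\to\pi^*H^1(F)[1]\to0$$
and $T^{-1}F\in{\cal P}^-$. Thus $T$ identifies ${\cal P}^-$ with ${\cal P}^+$.

The torsion pairs $({\cal S},{\cal P}^+)$ and $({\cal P}^-,{\cal S})$ give the Hall algebra identity $1_{\cal S}*1_{{\cal P}^+}=1_{{\cal P}^-}*1_{\cal S}$. So $\log1_{{\cal P}^+}$ and $\log1_{{\cal P}^-}$ differ by brackets with $\log 1_{\cal S}$. These integrate to zero, as $[\OO_S]$ is in the kernel of the Euler pairing. Hence $J_2(Tv)=J_2(v)$. $\Box$

\subsection{The Proof of Theorem \ref{square}}

All classes in this proof have the square and discriminant class of $\beta$, and positive degree on $H$. Call two of them {\it linked} if their difference is a non-zero multiple of a primitive vector of $\Lambda$ of square $<-2$.

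\medskip
\noindent Step 1: {\it Linked classes have the same invariant.} Let $D=\beta'-\beta$. Choose a small ample cone $\Omega$ around $H$. By the Hodge index theorem, only finitely many $\gamma\in\Lambda$ satisfy
$$\gamma^2\geq-2,\qquad0<\gamma\cdot H_1\leq\max(\beta\cdot H_1,\beta'\cdot H_1)\quad\hbox{for some }H_1\in\Omega .$$
Add to them the roots of lemma \ref{ample}. None of these vectors is proportional to $D$, and neither are $\beta$ and $\beta'$. So for a general integral $H_1\in\Omega$, none of them lies in the rational span of $H_1$ and $D$. Deform $S$ so that $\ker\psi$ is the saturated span of $H_1$ and $D$. By (K3) and Artin approximation, $S$ has an algebraic smoothing $X$ to which both line bundles extend.

A curve of degree at most $\max(\beta\cdot H_1,\beta'\cdot H_1)$ on the geometric generic fiber would give one of the excluded $\gamma$. So after shrinking the base, all curves of such degree lie in $S$, and (T5) applies. With proposition \ref{rankone} it gives
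$$n_\beta(S)=J(1,\beta,1),\qquad n_{\beta'}(S)=J(1,\beta',1).$$
Tensoring with $D$ changes $\chi$ by $\beta\cdot D+D^2/2=0$, so it takes the first class to the second. It takes Gieseker stability to twisted Gieseker stability, and these are separated by finitely many walls. So the two invariants agree.

\medskip
\noindent Step 2: {\it Any two classes are joined by links.} Call an isotropic vector $f$ on the boundary of the positive cone {\it good} if $f\cdot\Lambda=\Z$. Good vectors exist by (K1). Their rays are dense in the boundary, as $O(\Lambda)$ has finite covolume. Hence for each of our classes $\beta$ there are infinitely many good $f$ with $\beta\cdot f\geq2$.

For good $f$, write $\Lambda=II_{1,1}\oplus\Lambda_0$ with $f\in II_{1,1}$ and $\Lambda_0$ negative definite. The vectors $\beta''$ with $\beta''\cdot f=1$ and with the given square and discriminant class are parametrized by a coset of $\Lambda_0$. As the parameter tends to infinity, $\beta''\cdot H\to+\infty$ and the ray of $\beta''$ tends to that of $f$. If $\beta\cdot f\geq2$, then $(\beta-\beta'')^2\to-\infty$, while the divisibility of $\beta-\beta''$ divides $\beta\cdot f-1$. So $\beta$ is linked to all remote $\beta''$. In particular, two classes which are both $\geq2$ on the same good vector are linked to a common class.

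Now choose distinct good $f,f'$ with $\beta\cdot f\geq2$ and $\beta'\cdot f'\geq2$. A remote $\beta''$ for $f$ is linked to $\beta$ and satisfies $\beta''\cdot f'\geq2$. This joins $\beta$ to $\beta'$. $\Box$

\section{The Calculation on an Elliptic Model}\label{model}

\begin{theo}\label{value}
Let $S$ be a Kulikov surface, and let $\beta\in\Lambda^\vee$ have positive degree on an ample class. If $S$ is of type $II$, then $n_\beta(S)=0$. If $S$ is primitive of type $III$, then $n_\beta(S)$ is the coefficient of $q^{\beta^2/2}$ in $f_{N,r}/\Delta$, where $r$ is the class of $\beta$ in $\Z/2N$.
\end{theo}

By proposition \ref{flop}, theorem \ref{square} and the symmetry $f_{N,r}=f_{N,-r}$, it suffices to treat one surface for each monodromy type and double curve, and one class for each square and discriminant class. Our surfaces will be elliptic with nef fiber class $f$, and our classes will have degree one on $f$. Any finite set of them is then positive on an ample class $H+af$, $a\gg0$, so positivity imposes no restriction.

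\subsection{The Construction of the Models}

Let $R_1,R_2$ be rational elliptic surfaces with twelve nodal fibers. Let $\sigma_1$ be the zero section of $R_1$, and let $\sigma_2$ be a section of $R_2$ disjoint from its zero section. Identify a neighborhood of one nodal fiber of each $R_i$ with the Tate curve $\C^*/Q^{\Z}$ over a small disc in the $Q$-plane. Let $\xi$ be the coordinate on $\C^*$.

Fix $N\geq1$. Over a small bidisc with coordinates $(t,\eta)$, consider the family of annuli
$$xx'=t^{N+1}\eta^{N+2},\qquad\hbox{with the function}\qquad Q=x+x'+t .$$
Pull back the Tate curve by $Q$, and call the result the {\it Tate region}. Near both ends of the annulus $Q$ is a coordinate. So we can glue on the remaining parts of $R_1$ and $R_2$. This gives a projective family of elliptic surfaces with section, whose general member is a $K3$ surface.

Resolve the family of annuli torically, with divisors
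$$Z_0,\ V_0,\ Z_1,\ V_1,\ \dots,\ V_{N+1},\ Z_{N+2}.$$
Here $(x,t,\eta)$ vanish to orders $(i,0,1)$ on $Z_i$ and $(i,1,0)$ on $V_i$, and any three consecutive divisors meet in a point. Near $V_{i-1}\cap Z_i\cap V_i$ there are coordinates $(u,\eta,v)$ with $t=uv$ and $x=u^{i-1}\eta^iv^i$. One reads off
$$\dv Q=D_0+D_1+\dots+D_{N+1},\qquad D_i=V_i\quad(1\leq i\leq N).$$
In the chart $i=1$ we have $Q=v(u+\eta+\cdots)$, and $D_0$ is given by the second factor. The divisor $D_{N+1}$ is symmetric. The $D_i$ are smooth, and consecutive ones meet transversally along a curve. So the pulled back elliptic fibration is smooth except for $N+1$ curves of ordinary double points.

On the $\Z$-cover of the Tate region where $\xi$ is single valued, the preimage of $D_i$ has components $D_{i,j}$, $j\in\Z$, with $\dv\xi=\sum jD_{i,j}$. Over $D_{i-1}\cap D_i$ choose the small resolution whose exceptional curve has degree $+1$ on $\sum_jjD_{i,j}$. We obtain a smooth fourfold ${\cal W}$, and keep the names $Z_i,V_i$ for the preimages in it. Put
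$${\cal D}=\sum_{i,j}ij\,D_{i,j}.$$

For $\eta\neq0$ the fiber $X_\eta$ is a threefold over the $t$-disc. It is $K$-trivial by the canonical bundle formula. Its central fiber $S_N$ has normal crossings. It consists of $R_1$, $R_2$ and $N$ surfaces fibered in nodal cubics. There is one triple point on each $R_i$, and there are two over each of the other $N-1$ nodes of the base. So $S_N$ is of type $III$ with $2N$ triple points.

For $\eta=0$ we get the chain
\begin{equation}\label{chain}
(R_1\times{\rm disc})\ \cup_Y\ Z\ \cup_Y\cdots\cup_Y\ Z\ \cup_Y\ (R_2\times{\rm disc}).
\end{equation}
Here $Y$ is the Tate curve with $Q=t$. The middle pieces are $N+1$ copies of one threefold $Z$, independent of $N$. It is the small resolution of the pullback of $Y$ to the blow-up of ${\bf P}^1\times{\rm disc}$ at a point over $t=0$.

\medskip
\noindent Proof of theorem \ref{value} in type $II$: Make the same construction with the Kuranishi family of the double curve $E$ in place of the Tate curve. Use $Q=x+x'$ on the minimal resolution of $xx'=t^k$. The central fiber is a chain of $R_1$, then $k-1$ copies of $E\times{\bf P}^1$, then $R_2$. The sum of $\sigma_1$, $\sigma_2$, a line in each middle component, and $df$ is a neutral class of square $2d-2$. A curve in this class has degree one over the base and contains $\sigma_1$ and $\sigma_2$. Rational curves cannot cover $E$, and $\sigma_1,\sigma_2$ meet $E$ in different points. So the class contains no connected curve of genus zero. $\Box$

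\subsection{The Lattice of the Type $III$ Model}

Let $\epsilon$ be the class of an exceptional curve. Let $\beta(d,r)$ be the sum of $\sigma_1$, $\sigma_2$, the zero sections of $V_1,\dots,V_N$, and $df+r\epsilon$.

\begin{lemm}\label{lattice}
The surface $S_N$ is positive and primitive. The monodromy around $\eta=0$ is given by $\delta$ and $(N+2)e$, where $e^2=0$ and $e\cdot\lambda=1$. The class $\epsilon$ generates $\Lambda^\vee/\Lambda$, and
$$\beta(d,r)^2=2d-2-\frac{r^2}{2N},\qquad\beta(d,r)\cdot e=\pm\frac{r}{2N}$$
with a fixed sign.
\end{lemm}

\noindent Proof: A deck transformation changes ${\cal D}$ by $\sum_iiD_i$. This has degree $(i-1)-2i+(i+1)=0$ on the base of $V_i$, for $1\leq i\leq N$. So ${\cal D}$ restricts to a well defined class on each of these components. Together with the zero classes on $R_1$ and $R_2$, they form a numerically Cartier class $\kappa$. It has degree $1$ on every exceptional curve, and $\kappa\cdot\beta(d,r)=r$. Adding to $\kappa$ a large multiple of a polarization of the unresolved family gives an ample class.

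For $t\neq0$, the degeneration $\eta\to0$ is of type $II$ with $N+2$ double curves $Y_t$. Its isotropic plane is $H^1(Y_t,\Z)$. The monodromy around $t=0$ acts on this plane by a single Dehn twist. So the plane has a basis $\delta,e$ with $e\cdot\lambda=\pm1$, and $\lambda$ is primitive. The sign is $+$ because the two monodromy vectors lie in the closure of one positive cone.

The zero section, the fiber and the $E_8$ lattices of $R_1,R_2$ span a unimodular lattice $\Lambda_1$ of rank $18$, orthogonal to $\lambda$ and $e$. Thus $\Lambda=\Lambda_1\oplus\Z(\lambda-2Ne)$. The class $\beta(d,0)$ lies in $\Lambda_1$ and has square $2d-2$. The class $\epsilon$ is orthogonal to $\Lambda_1$ and has degree one on $\kappa\in\Lambda$. So $\epsilon=\pm(\lambda-2Ne)/2N$. $\Box$

\medskip
Put $h=\prod_{n\geq1}(1-q^n)^{-12}$, so that $h^2=q/\Delta$, and
$$F_N=\sum_{d,r}n_{\beta(d,r)}(S_N)\,q^dy^r .$$
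We must show that $F_N=h^2f_N$. The classes $\beta(d,r)$ are primitive, so there are no multiple cover corrections. All series are expanded in $\Q((y))[[q]]$.

\subsection{The Degeneration}

\begin{prop}\label{degen}
There are series $g$ and $W=1+\zeta w$, independent of $N$, such that
$$F_N+h^2P_N=\frac{gW^{N+1}}{\zeta}\qquad\hbox{for all }N\geq1 .$$
The coefficient of $q^d$ in $g$ involves only powers $y^j$ with $|j|\leq d$.
\end{prop}

\noindent Proof: Step 1: {\it The grading by $r$.} The class $\epsilon$ is homologous to zero in ${\cal W}$, so we need a definition of $r$ which survives at $\eta=0$.

Fix $d$. Consider the genus zero stable maps to the fibers of ${\cal W}$, expanded over $\eta=0$, which have degree one over the base and pair with $\Lambda_1$ as $\beta(d,0)$ does. Their images in the unresolved projective family form a proper family. Over $(0,0)$ the images contain $\sigma_1$ and $\sigma_2$. So after shrinking the bidisc, their horizontal parts are close to $\sigma_1$ and $\sigma_2$ outside the Tate region.

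The part in the Tate region is a possibly pinched cylinder with trees attached. Its first boundary circle is close to $\sigma_1$, so this part lifts to the $\Z$-cover. In particular, on a smooth fiber the class is orthogonal to $\delta$. Choose the lift on which $\xi$ has winding number $0$ along the first circle. Let $j$ be the winding number along the second, both circles being oriented by $Q$. Define
$$r={\cal D}\cdot(\hbox{the lift})-Nj .$$
This is a homotopy invariant of such maps, because ${\cal D}$ misses the boundary circles. Each sheet covering an exceptional curve adds $1$ to $r$. Hence the maps with given $(d,r)$ form a space proper over the bidisc.

For $\eta\neq0$ we may evaluate $r$ after retracting $X_\eta$ to $S_N$. On $R_1$ and $R_2$ the divisor ${\cal D}$ equals $\dv\xi$ and $N\dv\xi$, which contribute $0$ and $Nj$. So $r$ is the degree of $\kappa$, and the class of the map is $\beta(d,r)$.

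For $\eta=0$, the divisor ${\cal D}$ is $0$ on $Z_0$ and $(N+1)\dv\xi$ on $Z_{N+2}$. On a middle piece $Z_i$ it is $(i-1)\dv\xi+\sum_mmD_{i,m}$. Let $k_i$ be the degree of the last sum on the part of the curve in $Z_i$. It does not depend on the lift, and it is defined by the same rule on each copy of $Z$. We obtain
\begin{equation}\label{r}
r=j+k_1+\dots+k_{N+1}.
\end{equation}

Over $\eta=0$, $t\neq0$ there are no such maps, as in the type $II$ case. So for $|\eta|$ small, those in $X_\eta$ stay away from the boundary of the $t$-disc. Their virtual number is independent of $\eta$. Let $K_N$ be the generating series of these numbers, with weights $q^dy^r$.

\medskip
\noindent Step 2: {\it The count at $\eta=0$.} Let $\tilde Y$ be the $\Z$-cover of $Y$. Its central fiber is a chain of $-2$ curves $\Gamma_j$. Let $y$ act on cycles by the deck transformation $\Gamma_j\mapsto\Gamma_{j+1}$, and put
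$$\langle a,b\rangle=\sum_j(a\cdot y^jb)\,y^j .$$
Let $\tilde\sigma_i$ be the lift through $\Gamma_0$ of the section of $Y$ defined by $\sigma_i$. Then
$$\langle\Gamma_0,\Gamma_0\rangle=\zeta,\qquad\langle\tilde\sigma_1,\Gamma_0\rangle=\langle\Gamma_0,\tilde\sigma_2\rangle=1,\qquad\langle\tilde\sigma_1,\tilde\sigma_2\rangle=0 .$$

On an end piece of (\ref{chain}), the relative maps of class $\sigma_i+df$ have virtual dimension one. Lift the contact point to $\tilde Y$ by lifting $\sigma_i$ through $\Gamma_0$. For $t\neq0$ the contact point lies on $\tilde\sigma_i$, since $Y_t$ contains no rational curve. So the virtual classes, weighted by $q^d$, push forward to a cycle
$$a_i=h\tilde\sigma_i+c_i(q,y)\Gamma_0 .$$
The coefficient $h$ is the count on a rational elliptic surface [BL]. To reach $\Gamma_j$ a curve must cover at least $|j|+1$ components of the chain. So the coefficient of $q^d$ in $c_i$ involves only $|j|\leq d-1$.

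On $Z$ the virtual dimension is two. The two contact points lift to $(\tilde Y\times\tilde Y)/\Z$, so we get a correspondence on $\tilde Y$. We weight it by $q^dy^k$, where $d$ is the degree on the zero section and $k$ is as in Step 1. For $t\neq0$ the only curves are the constant sections of $Y_t\times{\bf P}^1$. So the correspondence is the diagonal plus a combination of the surfaces $\Gamma_j\times\Gamma_{j'}$. It therefore acts by
$${\bf W}(a)=a+w(q,y)\langle a,\Gamma_0\rangle\Gamma_0$$
for some series $w$.

By (T3) and (\ref{r}), $K_N=\langle{\bf W}^{N+1}a_1,a_2\rangle$. Write
$$a_1=h(\tilde\sigma_1-\Gamma_0/\zeta)+(h+\zeta c_1)\Gamma_0/\zeta .$$
The operator ${\bf W}$ fixes the first term and multiplies the second by $W=1+\zeta w$. With $g=(h+\zeta c_1(y))(h+\zeta c_2(y^{-1}))$ we find
\begin{equation}\label{K}
K_N=\frac{gW^{N+1}-h^2}{\zeta}.
\end{equation}

\noindent Step 3: {\it The count at $\eta\neq0$.} The central fiber contributes $F_N$. We must add the Noether-Lefschetz points which move into $t=0$ as $\eta\to0$.

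The classes specializing to $\beta(d,r)$ are $\gamma=\beta(d,r)+l\lambda/2N$. Put $b=\gamma\cdot e$. By lemma \ref{lattice}, the pairs $(l,b)$ which occur are the integer solutions of $2Nb-l=\pm r$, and
$$\gamma^2/2=d-1+bl-Nb^2 .$$
By the nilpotent orbit theorem, $\gamma$ has a lift of type $(1,1)$ exactly where
$$t^l\eta^{(N+2)b}\,\Psi_0(\gamma)=1 ,$$
with $\Psi_0$ holomorphic, invertible and multiplicative in $\gamma$.

For $l=b=0$ there is no solution near the origin, since $\sigma_1$ and $\sigma_2$ meet the nodal fiber in different points. For the other pairs with $lb\geq0$ there is none, by the estimate of lemma \ref{isolated}. For each of the finitely many pairs with $lb<0$ there are exactly $|l|$ simple solutions $t$, once $|\eta|$ is small. By (T1),
$$K_N=F_N+h^2\sum_{b,l\geq1}l\,q^{Nb^2+bl}\bigl(y^{2Nb+l}+y^{-2Nb-l}\bigr)=F_N+h^2\Bigl(P_N-\frac1\zeta\Bigr).$$
Comparison with (\ref{K}) proves the proposition. $\Box$

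\subsection{The Determination of the Two Series}

\noindent Proof of theorem \ref{value} in type $III$: Let ${\cal E}_m$ be the space of series $\phi\in\Q[y^{\pm1}]((q))$ with $\phi(qy)=q^{-m}y^{-2m}\phi(y)$. These are the sections of $\OO(2m\cdot0)$ on the Tate curve over $\Q((q))$.

By theorem \ref{square} and lemma \ref{lattice}, the coefficients of $F_N$ depend only on $4Nd-r^2$ and on $r$ modulo $2N$. They vanish for $d<0$. So $F_N\in{\cal E}_N$. By proposition \ref{degen},
$$\phi_N:=\frac{gA}{\zeta}\,W^{N+1}=AF_N+h^2AP_N$$
lies in ${\cal E}_{N+1}$ and takes the value $h^2$ at $y=1$.

Thus $W=\phi_2/\phi_1$ is a meromorphic section of $\OO(2\cdot0)$, and $\phi_1W^n$ has no poles for any $n\geq0$. Hence $W\in{\cal E}_1$, and $W=1$ at $y=1$. Next, $gA/\zeta=\phi_1/W^2$ is an elliptic function. By the bound on the exponents of $g$, it converges on $|q|<|y|<|q|^{-1}$. So it has no poles, and
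$$gA/\zeta=h^2 .$$

The space ${\cal E}_1$ has the basis $AP_0=1+O(\zeta^2)$ and $A=\zeta+O(\zeta^2)$. So $W=AP_0+w(q,1)A$. We claim that $w(q,1)=0$. By (\ref{K}),
$$K_N(q,1)=(\hbox{a series independent of }N)+(N+1)h^2w(q,1),$$
so it suffices to show that $K_N(q,1)$ is independent of $N$.

Replace $Q$ by $x+x'+t+a$ for a small $a\neq0$. This smooths the double points, and no curves appear near the boundary of the disc. By (T2), $K_N(q,1)$ is the count on the smoothing. Degenerate again to $\eta=0$. Now $Y$ is the Tate curve with $Q=t+a$, and we do not pass to its cover. Over $t\neq-a$, including $t=0$, the elliptic fibers of a middle piece are smooth, so its only genus zero curves of degree one are the constant sections. Near $t=-a$ a middle piece is the trivial tube $Y\times{\bf P}^1$, whose correspondence is the identity. So each middle piece acts as the identity, and the count is independent of $N$.

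Therefore $W=AP_0$, and $F_N=h^2(A^NP_0^{N+1}-P_N)=h^2f_N$. $\Box$

\section{The Cancellation of the Anomalies}\label{final}

We recall two modularity theorems. Write $q=e^{2\pi i\tau}$ and $\tau_2={\rm Im}\,\tau$, and put
$$R_{N,r}(\tau)=\frac{\sqrt N}{4\pi\sqrt{\tau_2}}\sum_{l\equiv r\ (2N)}q^{-l^2/4N}\int_1^\infty u^{-3/2}e^{-\pi l^2\tau_2u/N}\,du .$$

\begin{theo}[{[EGT], theorem 1.2; see also [Ga]}]\label{egt}
For a Kulikov fibration with primitive type $III$ fibers,
$$\Phi^{NL}+\frac{E_2}{12}\sum_{S\ {\rm of\ type}\ II}k_S\,\Theta_{S,0}+\sum_{S\ {\rm of\ type}\ III}\ \sum_rR_{N_S,r}\,\Theta_{S,r}$$
transforms as a modular form of weight $11-\rho/2$ for the Weil representation of ${\bf M}$.
\end{theo}

This is the theorem of [EGT] paired with the class of $C$. In their notation, $R_{N,r}$ is the non-holomorphic part of the harmonic Maass form $\frac12F_N$.

\begin{theo}[{[Zw], [DMZ, \S8]}]\label{dmz}
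Let $\phi$ be a meromorphic Jacobi form of weight $2$ and index $N$, with poles only at $y\in q^{\Z}$ and with $\phi=1/\zeta+O(1)$ at $y=1$. Let $g_r$ be the theta coefficients of $\phi-P_N$. Then the vector $(g_r-R_{N,r})_r$ transforms with weight $3/2$, like the theta coefficients of a holomorphic Jacobi form of weight $2$ and index $N$.
\end{theo}

\noindent Proof of main theorem \ref{main}: (i). Let $\beta'=\beta+D$ with $D\in{\bf M}$ and $\beta'^2=\beta^2$. The first term of proposition \ref{corr} is the same for $\beta$ and $\beta'$. The map $\tilde\beta\mapsto\tilde\beta+D$ matches the classes in the second term, and it preserves squares and discriminant classes. Now apply theorem \ref{square}.

\medskip
\noindent (ii). Insert theorem \ref{value} into proposition \ref{corr}, and use $\tilde\beta^2=\beta^2+(\tilde\beta-\beta)^2$.

\medskip
\noindent (iii). We have $P_0=\wp-E_2/12$, where $\wp$ is the Weierstrass function divided by $(2\pi i)^2$. So
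$$f_N=\bigl(A^N\wp^{N+1}-P_N\bigr)+\sum_{j=1}^{N+1}\binom{N+1}{j}\Bigl(-\frac{E_2}{12}\Bigr)^jA^N\wp^{N+1-j}.$$
For $j\geq1$, the function $A^N\wp^{N+1-j}$ is a weak Jacobi form of weight $2-2j$ and index $N$. The theta series $\Theta_{S,r}$ have weight $(19-\rho)/2$. So the $j$-th term contributes to $\Phi$ the product of $E_2^j$ and a weakly holomorphic modular form of weight $11-\rho/2-2j$.

By theorem \ref{dmz}, the contribution of the first term becomes modular after we subtract $\sum_rR_{N,r}\Theta_{S,r}$. By theorem \ref{egt}, this is exactly what must be added to $\Phi^{NL}$ for the fiber $S$. So the non-holomorphic terms cancel, fiber by fiber. The remaining correction comes from the type $II$ fibers and is $E_2$ times a modular form. Hence $\Phi$ is quasi-modular.

Finally, $AP_0\equiv1$ modulo $q$ has index one, so its terms $q^dy^r$ satisfy $|r|\leq2d$. From $f_N=(AP_0)^NP_0-P_N$ we see that every term of $f_N$ has $d\geq1$ and $|r|\leq2d$. For $|r|\leq N$ this gives $4Nd-r^2>0$. So the $f_{N,r}$ contain only positive powers of $q$, and $\Phi$ has the same constant term as $\Phi^{NL}$. $\Box$

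\end{document}
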